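\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\BB{{\mathcal B}}
\def\DD{{\mathcal D}}
\def\RR{{\mathcal R}}
\def\NN{{\mathcal N}}
\def\tg{\tilde\gamma}
\def\Tr{\operatorname{Tr}}
\def\Res{\operatorname{Res}}
\begin{document}
\title[Chiral bag boundary conditions to all orders]
{Dependence on the angle to all orders for chiral bag boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an operator of Dirac type with chiral bag boundary conditions of angle $\theta$. When $P$ anti-commutes with the chirality, Gilkey and Kirsten found three coefficients in the expansions of the traces of $Fe^{-tP^2}$ and $FPe^{-tP^2}$ which are independent of $\theta$. We determine the form of the $\theta$-dependence of every coefficient, for arbitrary $P$ and $F$ and in every even dimension $m$. Each is rational in $e^\theta$ up to a term linear in $\theta$, and we locate the poles. If $P$ is formally self-adjoint and anti-commutes with the chirality, we show that the value of the eta function at $s=0$ is locally computable and is a polynomial of degree at most $3m-5$ in $\tanh(\theta/2)$.
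\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $P$ be an operator of Dirac type on a vector bundle $V$ over a compact connected oriented Riemannian manifold $M$ of even dimension $m$, whose boundary is smooth and non-empty. Call an operator on $V$ \emph{even} if it commutes with the chirality $\tg$ and \emph{odd} if it anti-commutes with $\tg$. Impose the chiral bag boundary condition $\BB_\theta$, whose definition is recalled in Section \ref{s2}. For any $F\in C^\infty(\operatorname{End}(V))$ one has, as $t\downarrow0$,
\begin{equation}\label{heat}
\begin{aligned}
\Tr\{Fe^{-tP_{\BB_\theta}^2}\}&\sim\sum_{n\ge0}a_n(F,P,\BB_\theta)\,t^{(n-m)/2},\\
\Tr\{FP_{\BB_\theta}e^{-tP_{\BB_\theta}^2}\}&\sim\sum_{n\ge0}a_n^\eta(F,P,\BB_\theta)\,t^{(n-m-1)/2}.
\end{aligned}
\end{equation}
At $\theta=0$ the boundary condition for $P^2$ is of mixed type and these coefficients are well understood \cite{BG,G}. For $\theta\ne0$ much less is known. Our starting point is the main theorem of Gilkey and Kirsten \cite[Theorem 2.1]{GK}.

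\begin{theorem}[Gilkey--Kirsten]\label{tGK}
If $P$ and $F$ are odd, then $a_m(1,P,\BB_\theta)$, $a_m^\eta(1,P,\BB_\theta)$ and $a_{m-1}^\eta(F,P,\BB_\theta)$ are independent of $\theta\in\mathbb R$.
\end{theorem}

They deduced that the eta function is regular at $s=0$. For $P$ not odd they found the first derivative of $a_m(1,P,\BB_\theta)$ at $\theta=0$. Ivanov, Kurkov and Vassilevich \cite{IKV} allowed $\theta$ to vary along the boundary when $m=4$. They proved that $a_4(1,P,\BB_\theta)$ is invariant under local chiral transformations and that, for a flat metric and a totally geodesic boundary, the electromagnetic terms in the chiral and parity anomalies do not depend on $\theta$. The remaining information that we know of comes mainly from explicit calculations: for $n\le2$ \cite{EGK,KKSW}, on balls \cite{EK,KKSW}, and on cylinders and half-spaces \cite{BGKS,BSW,IKV}. For product structures and $\theta=0$, Ivanov and Vassilevich \cite{IV} expressed the variation of the eta invariant through the tangential operator.

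In this paper we treat all $n$ and all geometries. It is convenient to regroup the coefficients by setting
$$
(\alpha_n,\beta_n):=(a_n,a_n^\eta)\ \text{ for $n$ even},\qquad
(\alpha_n,\beta_n):=(a_n^\eta,a_n)\ \text{ for $n$ odd}.
$$
The $\beta_n$ are pure boundary terms. We write $\tau:=\tanh(\theta/2)$.

The paper is organized as follows. In Section \ref{s2} we reduce all $\alpha_n$ with $n<m$ to mixed boundary conditions, for any $P$ and for variable $\theta$. This gives a hierarchy of stability theorems whose lowest cases form Theorem \ref{tGK}. In Section \ref{s3} we express the $\theta$-dependence through operators on $\partial M$. In Section \ref{s4} we deduce that every $\beta_n$ is rational in $e^\theta$, and that every $\alpha_n$ is rational in $e^\theta$ up to a term linear in $\theta$. Section \ref{s5} gives explicit degrees when $P$ is odd. In Section \ref{s6} we prove, for $P$ odd and formally self-adjoint, that
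$$
\eta(0,P,\BB_\theta)=\int_M(\text{index density of }P)+\sum_{j=0}^{3m-5}\tau^j\int_{\partial M}b_j
$$
with local densities $b_j$. Section \ref{s7} contains concluding remarks.

\section{Chiral bag boundary conditions}\label{s2}

Let $V$ be a Hermitian Clifford module with a compatible unitary connection $\nabla$. In an oriented orthonormal frame the matrices $\gamma_j=\gamma(e_j)$ are skew-adjoint and satisfy $\gamma_j\gamma_k+\gamma_k\gamma_j=-2\delta_{jk}$. Near $\partial M$ we take $e_m$ to be the inward unit normal. Write
$$
P=\gamma_j\nabla_{e_j}+\psi,\qquad\tg=i^{m/2}\gamma_1\cdots\gamma_m,
$$
where $\psi$ is any smooth endomorphism. Let $V_\pm$ be the $\pm1$ eigenbundles of $\tg$.

In this section an \emph{angle} is a smooth self-adjoint endomorphism $\theta$ of $V$ commuting with all $\gamma_j$, for example a real function. Put
$$
\chi_\theta:=-\tg e^{\theta\tg}\gamma_m,\qquad\BB_\theta u:=\tfrac12(1-\chi_\theta)u|_{\partial M}.
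$$
For $\theta\in\mathbb R$ the resulting problems for $P$ and $P^2$ are strongly elliptic \cite{BGKS}. This is a pointwise condition, so by diagonalizing $\theta$ it holds for every angle. The general theory \cite{G,GS,Se} then gives the expansions (\ref{heat}), locally uniformly in smooth families. The coefficients are integrals of local densities which are linear in the jets of $F$ and polynomial in the jets of $\psi$. The interior density of $\beta_n$ vanishes.

Define
$$
P^\theta:=e^{\theta\tg/2}Pe^{\theta\tg/2},\qquad F^\theta:=e^{\theta\tg/2}Fe^{\theta\tg/2}.
$$
The operator $P^\theta$ has the same leading symbol as $P$. If $\theta\in\mathbb R$ and $P$ is odd, then $P^\theta=P$.

\begin{theorem}\label{t2}
Let $P$, $F$ and the angle $\theta$ be arbitrary, and let $1\le k\le m$.
\begin{enumerate}
\item $a_m(1,P,\BB_\theta)=a_m(1,P^\theta,\BB_0)$ and $a_m^\eta(1,P,\BB_\theta)=a_m^\eta(1,P^\theta,\BB_0)$.
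\item One has
$$
\alpha_{m-k}(F,P,\BB_\theta)=\frac{\lfloor(k-1)/2\rfloor!}{(k-1)!}\,
\partial_\varepsilon^{k-1}a_{m-1}^\eta(F^\theta,P^\theta-\varepsilon e^{\theta\tg},\BB_0)\Big|_{\varepsilon=0}.
$$
\item For $\theta\in\mathbb R$, the coefficients in {\rm(1)} and {\rm(2)} are Laurent polynomials in $e^\theta$.
\item Let $\theta\in\mathbb R$ and let $P$ be odd. Set $d=k$ if $F$ is even and $d=k-1$ if $F$ is odd. Then $\alpha_{m-k}(F,P,\BB_\theta)$ is a homogeneous polynomial of degree $d$ in $\cosh\theta$ and $\sinh\theta$. Equivalently,
$$
\prod_{j=0}^d(\partial_\theta-d+2j)\,\alpha_{m-k}(F,P,\BB_\theta)=0.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f(x)=x^pe^{-tx^2}$ with $p\in\{0,1\}$. Each family $L_u$ used below has a fixed domain, and its members are similar to bounded perturbations of self-adjoint elliptic boundary problems. Differentiating the Cauchy integral for $f(L_u)$ gives the usual formula $\partial_u\Tr f(L_u)=\Tr\{(\partial_uL_u)f'(L_u)\}$. Since the expansions are uniform, we may integrate this formula in $u$ and compare coefficients.

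Put $g=e^{\theta\tg/2}$. Then $g^{-u}\chi_{u\theta}g^u=\chi_0$ and $g^{-u}P^{(1-u)\theta}g^u=g^{-2u}P^\theta$. Thus $P^{(1-u)\theta}$ with boundary condition $\BB_{u\theta}$ is similar to $L_u:=g^{-2u}(P^\theta)_{\BB_0}$. As $\partial_uL_u=-\theta\tg L_u$ and $xf'=(p+2t\partial_t)f$, we obtain
\begin{equation}\label{var}
\partial_u\Tr f(L_u)=-(p+2t\partial_t)\Tr\{\theta\tg f(L_u)\}.
\end{equation}
The endomorphism $\theta\tg$ commutes with $g$. Hence
\begin{equation}\label{varn}
\partial_ua_n(1,P^{(1-u)\theta},\BB_{u\theta})=(m-n)\,a_n(\theta\tg,P^{(1-u)\theta},\BB_{u\theta}),
\end{equation}
and the same holds for $a_n^\eta$. Taking $n=m$ proves Assertion (1).

The family $P-\delta F$ gives
$$
\partial_\delta a_m(1,P-\delta F,\BB_\theta)|_{\delta=0}=2a_{m-1}^\eta(F,P,\BB_\theta).
$$
Apply Assertion (1) to $P-\delta F$ and differentiate. This yields
\begin{equation}\label{kone}
a_{m-1}^\eta(F,P,\BB_\theta)=a_{m-1}^\eta(F^\theta,P^\theta,\BB_0).
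\end{equation}
Now replace $P$ by $P-\varepsilon$. Since $\partial_\varepsilon f(P-\varepsilon)=-f'(P-\varepsilon)$, the coefficients of $(F,P-\varepsilon,\BB_\theta)$ satisfy
$$
\partial_\varepsilon a_n=2a_{n-1}^\eta,\qquad\partial_\varepsilon a_n^\eta=(m-n)a_{n-1}.
$$
So $\partial_\varepsilon\alpha_{m-k}$ equals $k\alpha_{m-k-1}$ for $k$ odd and $2\alpha_{m-k-1}$ for $k$ even. By induction,
$$
\partial_\varepsilon^{k-1}\alpha_{m-1}=\frac{(k-1)!}{\lfloor(k-1)/2\rfloor!}\,\alpha_{m-k}.
$$
Since $(P-\varepsilon)^\theta=P^\theta-\varepsilon e^{\theta\tg}$, Assertion (2) follows from Equation (\ref{kone}).

For $\theta\in\mathbb R$ we have $P^\theta=\gamma_j\nabla_{e_j}+\psi^\theta$, and $\psi^\theta$ and $F^\theta$ are Laurent polynomials in $e^\theta$. This proves Assertion (3). If $P$ is odd, the operator on the right in Assertion (2) is $P-\varepsilon\cosh\theta-\varepsilon\tg\sinh\theta$. Its coefficients are polynomials in $\varepsilon\cosh\theta$ and $\varepsilon\sinh\theta$, and the derivative selects the part of degree $k-1$. Finally, $F^\theta=F$ for $F$ odd and $F^\theta=(\cosh\theta+\tg\sinh\theta)F$ for $F$ even. Assertion (4) follows.
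\end{proof}

\begin{remark}
Theorem \ref{tGK} is contained in Assertion (1) and the case $d=0$ of Assertion (4). The device of moving $\theta$ from the boundary condition to the operator is taken from \cite{GK,GS}, and the proof of Assertion (1) is essentially that of \cite[Theorem 1.1(c)]{IKV}. What leads further is that this proof applies to operators which are not odd, such as $P-\varepsilon$.
\end{remark}

\begin{remark}
If $\theta$ is a function and $\psi=\psi_o+\psi_e$ is split into odd and even parts, then $P^\theta$ has the potential $\psi_o+e^{\theta\tg}\psi_e+\frac12\gamma(d\theta)\tg$. For $m=4$, inserting it in the formulas for $\theta=0$ in \cite[Section 4]{GK} evaluates $a_4(1,P,\BB_\theta)$ for all $\psi$ and $\theta$. The term of first order in a constant $\theta$ is \cite[Theorem 5.1(1)]{GK}.
\end{remark}

\section{Reduction to the boundary}\label{s3}

From now on the angle is a constant. For $u=u_++u_-$ define sections of $V_-|_{\partial M}$ by
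$$
\Gamma_0u:=u_-|_{\partial M},\qquad\Gamma_1u:=\gamma_mu_+|_{\partial M}.
$$
The condition $\BB_\theta u=0$ reads $\Gamma_1u=z\Gamma_0u$ with $z=e^\theta$. We denote the corresponding realization by $P_z$, also for complex $z\ne0$, and put $R_z(\lambda)=(P_z-\lambda)^{-1}$. With inner products linear in the first variable, Green's formula is
\begin{equation}\label{green}
(Pu,v)-(u,P^*v)=(\Gamma_0u,\Gamma_1v)-(\Gamma_1u,\Gamma_0v).
\end{equation}
Let $(y,x_m)$ be boundary normal coordinates and let $\xi\in T_y^*\partial M$. Set
$$
\lambda=i\mu\quad(\mu\in\mathbb R),\qquad\kappa=(|\xi|^2-\lambda^2)^{1/2},\qquad\sigma=i\gamma_m\gamma(\xi).
$$
The matrix $\sigma$ is even, anti-commutes with $\gamma_m$, and satisfies $\sigma^2=|\xi|^2$.

A family of pseudo-differential operators on $\partial M$, defined for large $|\mu|$, is \emph{classical with parameter} of order $d$ if its symbol has an expansion $\sum_jh_j$ in the parameter-dependent sense of \cite[\S9]{Sh}, where the \emph{component} $h_j$ is smooth for $(\xi,\mu)\ne0$ and homogeneous of degree $d-j$ in $(\xi,\mu)$. We use the following standard facts \cite{Gr96,Gr99,Se,Sh}.
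\begin{itemize}
\item Such families compose according to the usual symbol formula. If $h_0$ is invertible for $(\xi,\mu)\ne0$, the family is invertible for large $|\mu|$, and its inverse is classical with parameter.
\item A differential boundary problem which is elliptic with parameter is uniquely solvable for large $|\mu|$. The symbol of its Poisson operator is found by solving the problem formally at the boundary. The Cauchy data of such a Poisson operator, and its composite with the adjoint of another, are classical with parameter.
\end{itemize}
These facts also hold on the half-line $\mu\ge0$, and uniformly in compact smooth families.

Let $\RR$ denote the matrices whose entries are polynomials in $\xi,\lambda,\kappa,\kappa^{-1}$ with coefficients smooth in $y$. This class is stable under differentiation. Its elements make sense for complex $\xi$ and for either square root $\kappa$, and homogeneity in $(\xi,\lambda,\kappa)$ then holds for complex factors.

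Let $K_z(\lambda)f$ be the solution of $(P-\lambda)u=0$, $(\Gamma_1-z\Gamma_0)u=f$. Put
$$
Q_z:=\Gamma_0K_z,\qquad S_z:=1-(z-1)Q_1,\qquad X:=\Gamma_0R_1FK_1.
$$

\begin{lemma}\label{l31}
\begin{enumerate}
\item $Q_1$ and $X$ are classical with parameter, of orders $0$ and $-1$, and their components lie in $\RR$. The leading symbol of $Q_1$ is $q_0=(\lambda+\sigma-\kappa)/(2\kappa)$.
\item Let $z=e^\vartheta$. Suppose that $\vartheta$ is real, or that $0\le\operatorname{Im}\vartheta\le\pi$ and $\mu\ge0$. Then the leading symbol $s_0$ of $S_z$ has the inverse
\begin{equation}\label{szero}
s_0^{-1}=\frac{(z+1)\kappa-(z-1)\lambda+(z-1)\sigma}{\Delta},\qquad\Delta:=2z(\kappa-\lambda\sinh\vartheta).
\end{equation}
For large $|\mu|$ one has $K_z=K_1S_z^{-1}$ and $R_z=R_1+(z-1)K_1S_z^{-1}\Gamma_0R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading part of $-\gamma_m(P-\lambda)$ at the boundary is $\partial_m-\Xi$, where $\Xi=\sigma-\lambda\gamma_m$. We have $\Xi^2=\kappa^2$ and $\Tr\Xi=0$, so the $-\kappa$ eigenspace has half the dimension of $V$. The equation $\Xi v=-\kappa v$ means
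$$
(\kappa+\sigma)\Gamma_0v=\lambda\Gamma_1v,\qquad(\kappa-\sigma)\Gamma_1v=-\lambda\Gamma_0v.
$$
For any $f$ it is solved by $\Gamma_0v=q_0f$, $\Gamma_1v=(1+q_0)f$. Thus $\Gamma_1-\Gamma_0$ is bijective on this eigenspace, and the problem with $z=1$ is elliptic with parameter. The leading symbol of $K_1$ is $k_0f=e^{-\kappa x_m}v$.

The later terms $k_j$ are the decaying solutions of $(\partial_m-\Xi)k_j=f_j$ with $(\Gamma_1-\Gamma_0)k_j=0$. Here $f_j$ is a finite sum of terms $a(y)x_m^b\xi^I\partial_y^Jk_l$ with $l<j$. The eigenprojections $\frac12(1\pm\Xi/\kappa)$ lie in $\RR$. On their ranges $e^{\kappa x_m}(\partial_m-\Xi)e^{-\kappa x_m}$ equals $\partial_m-2\kappa$ and $\partial_m$, and both are surjective on $\RR[x_m]$. The boundary value can be corrected using $k_0$. By induction, $k_j\in\RR[x_m]e^{-\kappa x_m}$. This proves the claim for $Q_1$.

By Equation (\ref{green}), $\Gamma_0R_1(\lambda)$ is the adjoint of the operator $K_1(\bar\lambda)$ formed from $P^*$. The components of $X$ are therefore finite sums of elements of $\RR$ times integrals $\int_0^\infty x_m^be^{-2\kappa x_m}dx_m=b!\,(2\kappa)^{-b-1}$. Assertion (1) follows.

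We have $2\kappa s_0=(z+1)\kappa-(z-1)\lambda-(z-1)\sigma$, and Equation (\ref{szero}) follows from $\sigma^2=\kappa^2+\lambda^2$. In both cases $\operatorname{Re}(\kappa-\lambda\sinh\vartheta)\ge\kappa>0$. The last two formulas follow from $(\Gamma_1-z\Gamma_0)K_1=S_z$ and $(\Gamma_1-z\Gamma_0)R_1=(1-z)\Gamma_0R_1$.
\end{proof}

The formula for $R_z$ is of Krein type; see \cite{BHM} for such formulas for Dirac operators. To pass from $P$ to $P^2$, fix a large integer $N$ and define, for $p\in\{0,1\}$,
$$
\DD_pf:=\frac1{N!}\Big(\frac{\partial}{\partial(\lambda^2)}\Big)^N\Big\{\lambda^{p-1}\,\frac{f(\lambda)-(-1)^pf(-\lambda)}2\Big\}.
$$
Then
\begin{equation}\label{laplace}
\DD_pR_z=P_z^p(P_z^2+\mu^2)^{-N-1}=\frac1{N!}\int_0^\infty t^Ne^{-t\mu^2}P_z^pe^{-tP_z^2}dt.
\end{equation}
Hence the coefficient of $\mu^{m-n+p-2N-2}$ in $\Tr\{F\DD_pR_z\}$ is a non-zero universal multiple of $a_n(F,P,\BB_\theta)$ if $p=0$, and of $a_n^\eta(F,P,\BB_\theta)$ if $p=1$.

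\begin{lemma}\label{l32}
Let $z>0$ and put $H_z:=(z-1)S_z^{-1}X$.
\begin{enumerate}
\item $\Tr\{F\DD_p(R_z-R_1)\}=\Tr\{\DD_pH_z\}$. With $\partial_\lambda^N$ in place of $\DD_p$, this holds for all $z$ and $\mu$ allowed in Lemma \ref{l31}(2).
\item If $P$ is odd, then $\Tr\{\tg P_z\DD_pR_z\}=z\Tr\{\DD_pQ_z\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed large $\lambda_0$, uniqueness of solutions gives
\begin{equation}\label{poisson}
K_z(\lambda)=\{1+(\lambda-\lambda_0)R_z(\lambda)\}K_z(\lambda_0)=(P_z-\lambda_0)R_z(\lambda)K_z(\lambda_0).
\end{equation}
Put $U=FK_1$ and $W=S_z^{-1}\Gamma_0R_1=\Gamma_0R_z$. Then $F(R_z-R_1)=(z-1)UW$ and $H_z=(z-1)WU$. Write $U=U'+\lambda U''$ and $W=W'+\lambda W''$, where the four new operators are functions of $\lambda^2$. They depend on $\lambda$ only through resolvents. So their derivatives are bounded between the $L^2$ spaces, and those of order greater than $m$ are of trace class. For large $N$, every term in the Leibniz expansion of $\DD_p(UW)$ has a factor of trace class, and we may interchange its two factors. The same argument applies to $\partial_\lambda^N(UW)$. This proves Assertion (1).

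Let $P$ be odd and let $u$ lie in the domain of $P_z$. Then $(P-\lambda_0)\tg u=-\tg(P+\lambda_0)u$ and $(\Gamma_1-z\Gamma_0)\tg u=2z\Gamma_0u$. Consequently
$$
\tg u+R_z(\lambda_0)\tg(P_z+\lambda_0)u=2zK_z(\lambda_0)\Gamma_0u.
$$
Compose on the right with $(P_z-\lambda_0)\DD_pR_z$ and take the trace. By cyclicity the left side gives $2\Tr\{\tg P_z\DD_pR_z\}$. By Equation (\ref{poisson}) the right side gives $2z\Tr\{\DD_pQ_z\}$.
\end{proof}

The components of $H_z$ and $Q_z=Q_1S_z^{-1}$ lie in $\RR[z,\Delta^{-1}]$. Let $h$ be one of them, of degree $d$. At a point $y$ put
$$
\Phi(\kappa,\lambda):=\rho^{m-2}\int_{|\omega|=1}\Tr h(y,\rho\omega,\lambda,\kappa)\,d\omega,\qquad\rho^2=\kappa^2+\lambda^2.
$$
Odd monomials in $\omega$ integrate to zero and $m$ is even. Thus $\Phi$ is a rational function of $(\kappa,\lambda)$, homogeneous of degree $d+m-2$. Put $c:=\cosh\theta$. For $\lambda=i$ we have
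\begin{equation}\label{norm}
\kappa^2=\rho^2+1,\qquad\Delta(\kappa)\Delta(-\kappa)=-4z^2(\rho^2+c^2).
\end{equation}
It follows that $\Phi(\kappa,i)+\Phi(-\kappa,i)$ has the form
\begin{equation}\label{form}
\frac{\text{polynomial in }\rho^2,\,z,\,z^{-1}}{(\rho^2+1)^l(\rho^2+c^2)^l}.
\end{equation}
Let $\Sigma(h)$ be the sum of its residues, as a function of $\rho$, over the set $\{i,ic\}$.

\begin{lemma}\label{l33}
Let $z>0$ and let $h$ be the component of degree $d$ of $H=H_z$ or $H=Q_z$. Consider the coefficient of $\mu^{d+m+p-2N-2}$, as $\mu\to+\infty$, in the fiber trace of the kernel of $\DD_pH$ at $(y,y)$.
\begin{enumerate}
\item If $d+p$ is odd, it is a non-zero universal multiple of $\Sigma(h)$.
\item If $d+p$ is even, it equals $\int_0^\infty\kappa^{-1}f\,d\rho$ with $f$ of the form {\rm(\ref{form})}.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $h$ is smooth for $(\xi,\mu)\ne0$, so is $\DD_ph$. It is homogeneous of degree $d+p-2N-1$, and hence integrable in $\xi$. For $|\mu|\ge1$, the operator $\DD_p$ does not raise the order of a remainder. So the kernel may be expanded term by term, and $h$ contributes $(2\pi)^{1-m}\int_0^\infty\DD_p\Phi\,d\rho$, the derivatives being taken at fixed $\rho$. This is the stated power of $\mu$ times its value at $\mu=1$. By homogeneity,
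$$
\Phi(\kappa,\lambda)-(-1)^p\Phi(\kappa,-\lambda)=\Phi(\kappa,\lambda)-(-1)^{d+p}\Phi(-\kappa,\lambda).
$$
If $d+p$ is even, this is odd in $\kappa$. Differentiation preserves that parity, and Assertion (2) follows.

If $d+p$ is odd, it is an even rational function of $\rho$ with poles only at $\pm i\mu$ and $\pm ic\mu$. The integral is then $\pi i$ times the sum of the residues of $\DD_p\Phi$ in the upper half-plane. This sum is a contour integral, so it may be formed before differentiating in $\lambda^2$. Before differentiation it equals $\frac12i^{p-1}\Sigma(h)\mu^{d+m+p-2}$. The exponent is odd, so the $N$ derivatives produce a non-zero factor.
\end{proof}

In particular, for $d+p$ odd, $\Sigma(h)$ may be computed in any coordinates and any frame near $y$.

\section{The $\theta$-dependence of all the coefficients}\label{s4}

\begin{theorem}\label{t4}
Let $P$ and $F$ be arbitrary, let $\theta\in\mathbb R$, and let $n\ge0$.
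\begin{enumerate}
\item $(\cosh\theta)^{\max(0,\,n-m+1)}\beta_n(F,P,\BB_\theta)$ is the sum of a Laurent polynomial in $e^\theta$ and a polynomial in $\tau$.
\item There are Laurent polynomials $f_0,f_1$ and an integer $l$ such that
$$
(\sinh2\theta)^l\,\alpha_n(F,P,\BB_\theta)=f_0(e^\theta)+\theta f_1(e^\theta).
$$
\end{enumerate}
All the degrees, and $l$, are bounded in terms of $m$ and $n$ alone.
\end{theorem}

\begin{proof}
The coefficients with $n=0$ do not depend on $\theta$. Let $n\ge1$, and let $h_j$ be the component of $H_z$ of degree $-1-j$. By Lemmas \ref{l32} and \ref{l33},
$$
\beta_n(F,P,\BB_\theta)-\beta_n(F,P,\BB_0)=C_{m,n}\int_{\partial M}\Sigma(h_{n-1})\,dy.
$$
By (\ref{form}), $\Sigma(h_{n-1})$ is a finite sum of rational functions of $z$ with coefficients smooth in $y$. We now let $z$ be complex. As long as the sets $\{i,ic\}$ and $\{-i,-ic\}$ are disjoint, $\Sigma$ is an integral over a contour separating them and is holomorphic. The only possible poles are therefore $z=0$, $z=\infty$, $z=-1$ (where $c=-1$), and $z=\pm i$ (where $c=0$).

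Let $z\to z_0=\pm i$, so that $|z-z_0|\asymp|c|$. The residue at $\rho=i$ stays bounded. We compute the other one on the circle $|\rho-ic|=|c|/2$. There $\xi=O(c)$ and $\kappa=\pm1+O(c^2)$, and the elements of $\RR$ are bounded. On the branch $\kappa\approx-iz_0$, the function $\Delta$ stays away from zero and $h_j$ is bounded.

On the branch $\kappa\approx iz_0$, Equation (\ref{norm}) gives $|\Delta|\asymp|c|^2$, and the $y$-derivatives of $\Delta$ are $O(c^2)$. The numerator in Equation (\ref{szero}) is $O(c)$ with all its $y$-derivatives, because $(z_0+1)iz_0-i(z_0-1)=0$. Thus $\partial_y^Js_0^{-1}=O(c^{-1})$. Let $s_j$ and $X_j$ be the components of $S_z$ and $X$, and let $D_y=-i\partial_y$. The identity $S_zH_z=(z-1)X$ reads
$$
h_j=s_0^{-1}\Big\{(z-1)X_j-\sum_{a+|I|+l=j,\ l<j}\frac1{I!}\,\partial_\xi^Is_a\,D_y^Ih_l\Big\}.
$$
By induction, $\partial_y^Jh_j=O(c^{-1-j})$. Taking account of the factor $\rho^{m-2}$ and of the length of the circle, the residue is $O(c^{m-1-n})$.

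So the function in Assertion (1) is rational in $z$ with poles at most at $0$, $\infty$ and $-1$. Since $\tau=1-2/(z+1)$, partial fractions prove Assertion (1).

In the same way, $\alpha_n(F,P,\BB_\theta)-\alpha_n(F,P,\BB_0)$ is given by the integrals in Lemma \ref{l33}(2). For $\theta\ne0$, expand $f$ in partial fractions with respect to $\rho^2$. There is no polynomial part, since the integral converges. The coefficients are polynomials in $z^{\pm1}$ and $(c^2-1)^{-1}$. We are left with constants and with the integrals
$$
\int_0^\infty\frac{d\rho}{\sqrt{1+\rho^2}\,(\rho^2+c^2)^j},\qquad j\ge1.
$$
For $j=1$ the substitution $v=\rho/\sqrt{1+\rho^2}$ gives $2\theta/\sinh2\theta$. The others follow by applying $\partial/\partial(c^2)=(\sinh2\theta)^{-1}\partial_\theta$. This proves Assertion (2). The recursions used depend only on $m$ and $n$, which gives the last statement.
\end{proof}

\begin{remark}
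By Theorem \ref{t2} one can take $f_1=0$ and $l=0$ when $n<m$. This fails for $n=m$. If $m=2$ and $F=f$ is scalar, the multiplier of $f_{;m}$ in $a_2$ found in \cite{EGK} is proportional to $\theta\coth\theta-1$.
\end{remark}

\section{Bounding the degrees}\label{s5}

In this section $P$ is odd. We study the rational function $E_n(z):=\beta_n(\tg,P,\BB_\theta)$ for $n\ge1$.

For a section $f$ of $V_-|_{\partial M}$, let $u_-$ solve the Dirichlet problem $(P^2-\lambda^2)u_-=0$ with boundary value $f$, and put $\NN f:=\gamma_mPu_-|_{\partial M}$. If $u=K_zf$, then $Pu_-=\lambda u_+$, and so $\NN\Gamma_0u=\lambda\Gamma_1u$. This shows that
\begin{equation}\label{NQ}
(\NN-z\lambda)Q_z=\lambda.
\end{equation}
The operator $\NN$ is the Dirichlet-to-Neumann operator $\Lambda$ plus a tangential differential operator with leading symbol $\sigma$. The symbol of $\Lambda$ is found as in \cite{LU}. Write $P^2=-\partial_m^2+b\partial_m+C$ with $C$ tangential, and write $\partial_mu_-=-\Lambda(x_m)u_-$. Then $\Lambda^2=\partial_m\Lambda-b\Lambda+C-\lambda^2$. So the components of $\Lambda$ are given by $\ell_0=\kappa$ and
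\begin{equation}\label{riccati}
2\kappa\ell_j=\partial_m\ell_{j-1}-b\ell_{j-1}+C_j-\sum_{a+|I|+l=j,\ a,l<j}\frac1{I!}\,\partial_\xi^I\ell_a\,D_y^I\ell_l,
\end{equation}
where $C_j$ is the part of degree $2-j$ of the symbol of $C$.

Thus the components $\nu_j$ of $\NN$ are polynomials in $\xi$ and $\kappa^{\pm1}$, homogeneous of degree $1-j$, with $\nu_0=\kappa+\sigma$. The formal inverse of $\NN-w$ has the components
\begin{equation}\label{rec}
r_0=\frac{\kappa-w-\sigma}{(\kappa-w)^2-|\xi|^2},\qquad
r_j=-r_0\sum_{a+|I|+l=j,\ l<j}\frac1{I!}\,\partial_\xi^I\nu_a\,D_y^Ir_l.
\end{equation}
Each $r_j=r_j(\xi,\kappa,w)$ is rational and homogeneous of degree $-1-j$. For $w=z\lambda$ the denominator of $r_0$ is $-\lambda\Delta$. By Equation (\ref{NQ}), the components of $Q_z$ are $\lambda r_j$ with this value of $w$.

Apply Lemma \ref{l32}(2), with $p=0$ for $n$ even and $p=1$ for $n$ odd. By Equation (\ref{laplace}), the coefficient of $\mu^{m-n+p-2N-1}$ on the left is a non-zero multiple of $a_n^\eta(\tg,P,\BB_\theta)$ in the first case and of $(m-n)a_n(\tg,P,\BB_\theta)$ in the second. Lemma \ref{l33}(1) now gives
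\begin{equation}\label{En}
E_n(z)=C'_{m,n}\,z\int_{\partial M}\Sigma(r_{n-1})\,dy,\qquad\text{where }\lambda=i,\ w=iz.
\end{equation}

We shall need a theorem of Wodzicki \cite{W}, see also \cite{BL}: if $\Pi$ is a classical pseudo-differential projection of order zero on a closed manifold of dimension $d$, then the integral over the unit cosphere bundle of the trace of the term of degree $-d$ in its symbol vanishes.

\begin{lemma}\label{l51}
Let $A$ be a classical pseudo-differential operator of order one on $\partial M$. Suppose that the eigenvalues of its leading symbol lie in $\{v_0|\xi|,v_1|\xi|\}$, with constants $v_1\le0<v_0$. Let $r_j^A(\xi,w)$ be the components of the formal inverse of $A-w$. Then
$$
\int_{\partial M}\int_{|\omega|=1}\Res_{\rho=1/v_0}\big\{\rho^{m-2}\Tr r_{m-1}^A(\rho\omega,1)\big\}\,d\omega\,dy=0,
$$
where $r_{m-1}^A(\rho\omega,1)=\rho^{-m}r_{m-1}^A(\omega,1/\rho)$ for complex $\rho$.
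\end{lemma}

\begin{proof}
Put $\pi_j=-\Res_{w=v_0|\xi|}r_j^A$. By the resolvent identity, $\sum_j\pi_j$ is an idempotent classical symbol of order zero. An operator with this symbol is idempotent modulo smoothing operators, so its Riesz projection for a small circle around $1$ has the same symbol. The substitution $w=1/\rho$ turns the integrand into $\Tr\pi_{m-1}(\omega)$. Now apply Wodzicki's theorem.
\end{proof}

\begin{lemma}\label{l52}
Let $P$ be odd and let $1\le n\le m$.
\begin{enumerate}
\item $E_n(z)=O(|z+1|^{4-3n})$ as $z\to-1$.
\item $E_n$ has poles of order at most $m-n$ at $z=0$ and $z=\infty$.
\item $E_m$ vanishes at $z=0$ and $z=\infty$.
\item $E_m$ is regular at $z=\pm i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\to-1$ and put $\epsilon=|z+1|$, so that $|1+c|\asymp\epsilon^2$. We compute $\Sigma$ at the center of normal coordinates on $\partial M$, using the circles of radius $|1+c|/2$ around $\rho=i$ and $\rho=ic$. On these circles $|\kappa|^2\asymp\epsilon^2$ and $|\rho^2+c^2|\asymp\epsilon^2$. Both $\Delta(\kappa)$ and $\Delta(-\kappa)$ are $O(\epsilon)$, so by Equation (\ref{norm}) both have modulus comparable to $\epsilon$.

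Write $f\prec d$ if, at $y=0$ and $x_m=0$ and on these circles,
$$
\partial_y^J\partial_\xi^I\partial_m^lf=O(\epsilon^{\,d-|J|-2|I|-2l})\qquad\text{for all }I,J,l.
$$
The exponents $d$ add under multiplication. If $f\prec d$ is scalar and $|f|\asymp\epsilon^d$, then $f^a\prec ad$ for real $a$. Polynomials in $\xi$ with smooth coefficients are $\prec0$. The first $y$-derivatives of the metric vanish at the center, so $\kappa^2\prec2$. Hence $\kappa^{\pm1}\prec\pm1$, $\Delta^{-1}\prec-1$ and $r_0\prec-1$.

By induction, every term on the right of Equation (\ref{riccati}) is $\prec2-3j$, and so $\ell_j\prec1-3j$. It follows that $\partial_\xi^I\nu_a\prec1-3a-2|I|$ whenever $a+|I|\ge1$. A second induction, using Equation (\ref{rec}), gives $r_j\prec-1-3j$. The circles have length $O(\epsilon^2)$, so $\Sigma(r_{n-1})=O(\epsilon^{4-3n})$. This proves Assertion (1).

Let $z\to\infty$. On the circle $|\rho-i|=1/2$, the function $r_0$ and its derivatives are $O(z^{-1})$, and hence $r_j=O(z^{-2})$ for $j\ge1$. The contribution of $\rho=i$ to Equation (\ref{En}) is thus bounded, and it tends to zero if $n\ge2$. At the pole $\rho=ic=(w-w^{-1})/2$, substitute $\rho=w\rho'$ and $\kappa=w\kappa'$. On the circle $|\rho'-\frac12|=\frac14$ we have $\kappa'\to\pm\rho'$, and in the limit only the upper sign gives a pole inside the circle. By homogeneity the residue equals
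$$
w^{m-1-n}\Big\{\int_{|\omega|=1}\Res_{\rho'=1/2}\big\{\rho'^{\,m-2}\Tr r_{n-1}(\rho'\omega,\rho',1)\big\}\,d\omega+o(1)\Big\}.
$$
This proves Assertion (2) at $z=\infty$.

Setting $\lambda=0$, that is $\kappa=|\xi|$, in the components $\nu_j$ preserves their transformation law. It therefore defines the symbol of a classical operator $A$ on $\partial M$, and $r_j^A(\xi,w)=r_j(\xi,|\xi|,w)$. The leading symbol is $|\xi|+\sigma$. Lemma \ref{l51} with $(v_0,v_1)=(2,0)$ gives $E_m(\infty)=0$.

Reversing the orientation and replacing $P$ by $-P$ changes $(\gamma,\tg)$ into $(-\gamma,-\tg)$ and $\chi_\theta$ into $\chi_{-\theta}$. It thus changes $E_n(z)$ into $\pm E_n(1/z)$. This proves Assertions (2) and (3) at $z=0$.

Finally let $z\to z_0=\pm i$. Put $\kappa_0=iz_0$ and $\delta=w-\kappa_0$. As in the proof of Theorem \ref{t4}, only the branch $\kappa\approx\kappa_0$ at the pole $\rho=ic$ can give an unbounded contribution. We have $ic/\delta\to1$. Substitute $\rho=\delta\rho'$ and $\xi=\delta\xi'$, with $|\rho'-1|=\frac12$. Then, with all $y$-derivatives,
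$$
\delta r_0\to(\sigma(\xi')-1)^{-1},\qquad\partial_\xi\nu_0\to\partial_\xi\sigma,\qquad\nu_1\to\nu_1|_{\xi=0}.
$$
The last limit does not depend on $\kappa_0$, since $\nu_1$ has degree zero.

Let $A$ now be the differential operator with symbol $\sigma+\nu_1|_{\xi=0}$. It is globally defined. Indeed, the correction terms in the transformation law of $\nu_1$ are linear in $\partial_\xi\nu_0$ and $\xi\,\partial_\xi^2\nu_0$, and at $\xi=0$ they agree with those formed from $\sigma$. Multiply Equation (\ref{rec}) by $\delta^{1+j}$. Only the terms with $l=j-1$ survive in the limit, and by induction $\delta^{1+j}r_j\to r_j^A(\xi',1)$. Hence $\lim\delta E_m(z)$ is a multiple of the integral in Lemma \ref{l51}, with $(v_0,v_1)=(1,-1)$. It vanishes, which proves Assertion (4).
\end{proof}

\begin{theorem}\label{t5}
Let $P$ be odd and let $1\le n<m$. There are constants $u_j$ and $v_j$ such that
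$$
\beta_n(1,P,\BB_\theta)=\sum_{|j|\le m-n}u_je^{j\theta}+\sum_{j=1}^{3n-5}v_j\tau^j\qquad\text{for all }\theta\in\mathbb R.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{t4}, the left side is rational in $z$ with poles at most at $0$, $\infty$ and $-1$. By Equation (\ref{varn}), applying $z\partial_z$ to it gives $(m-n)E_n$. This operator preserves the order of a pole at $0$ or $\infty$, and raises the order of a pole at $-1$ by one. Now use Lemma \ref{l52}.
\end{proof}

\section{The value of the eta function at $s=0$}\label{s6}

Let $P$ be formally self-adjoint. Then $P_{\BB_\theta}$ is self-adjoint, and we set
$$
\eta(s,P,\BB_\theta):=\sum\operatorname{sign}(\lambda_j)|\lambda_j|^{-s},
$$
summed over its non-zero eigenvalues. This function is regular at $s=0$ by \cite[Theorem 3.1]{GK}. Let $e_m(x,P^2)$ be the constant term in the interior expansion of the heat kernel of $P^2$ on the diagonal. If $P$ is odd, $\Tr\{\tg e_m(x,P^2)\}$ is the index density of its restriction $P_+$ to sections of $V_+$.

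We say that $P$ is of \emph{product type} if near $\partial M$ the metrics are products and $P=\gamma_m(\partial_m-A)$, where $\gamma_m$ and $A$ are independent of $x_m$, and $A$ is an even self-adjoint tangential operator anti-commuting with $\gamma_m$. We write $A_-$ for the restriction of $A$ to $V_-$.

\begin{theorem}\label{t6}
Let $P$ be odd and formally self-adjoint.
\begin{enumerate}
\item There are locally computable densities $b_j(y,P)$ such that, for all $\theta\in\mathbb R$,
$$
\eta(0,P,\BB_\theta)=\int_M\Tr\{\tg e_m(x,P^2)\}\,dx+\sum_{j=0}^{3m-5}\tau^j\int_{\partial M}b_j(y,P)\,dy.
$$
\item If $P$ is of product type, the boundary integrals vanish. In particular $\eta(0,P,\BB_\theta)$ is then independent of $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that there are no zero modes; this goes back to \cite{WD}. If $Pu=0$, then $Pu_+=0$, and Equation (\ref{green}) with $v=u_+$ gives $(\Gamma_0u,\Gamma_1u)=0$. If also $\BB_0u=0$, then $u$ vanishes on $\partial M$, and $u=0$ by unique continuation. So $P_{\BB_0}$ has a compact inverse. The same is true of
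$$
L_\vartheta:=e^{-\vartheta\tg}P_{\BB_0}=e^{-\vartheta\tg/2}P_ze^{\vartheta\tg/2},\qquad z=e^\vartheta,\ \vartheta\in\mathbb C.
$$

We may therefore take the Mellin transform of Equation (\ref{var}) with $p=1$. It gives
$$
\partial_\theta\eta(s,P,\BB_\theta)=\frac{s}{\Gamma(\frac{s+1}2)}\int_0^\infty t^{(s-1)/2}\Tr\{\tg P_{\BB_\theta}e^{-tP_{\BB_\theta}^2}\}\,dt.
$$
Continuing to $s=0$, we find $\partial_\theta\eta(0,P,\BB_\theta)=2\pi^{-1/2}E_m(z)$. By Theorem \ref{t4} and Lemma \ref{l52}, the only possible pole of $E_m$ on the Riemann sphere is $z=-1$. Thus $E_m$ is a polynomial in $\tau$ of degree at most $3m-4$, and it vanishes at $\tau=\pm1$. Since $\partial_\theta=\frac12(1-\tau^2)\partial_\tau$, the value $\eta(0,P,\BB_\theta)$ is a polynomial in $\tau$ of degree at most $3m-5$.

To prove locality, we join $L_\theta$ to $L_{\theta+i\pi}=-L_\theta$ through the angles $\vartheta=\theta+i\varphi$, $0\le\varphi\le\pi$. If $P_zu=i\mu u$, then Equation (\ref{green}) gives $\mu\|u\|^2=-\operatorname{Im}(z)\|\Gamma_0u\|^2$. Since $\operatorname{Im}z\ge0$, the operator $G:=(\mu+iL_\vartheta)^{-1}$ exists for all $\mu\ge0$. For large $N$ put
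$$
f(\vartheta,\mu):=\mu^N\Tr\{G^N\},\qquad g(\vartheta,\mu):=\mu^N\Tr\{\tg G^N\}.
$$
From $\partial_\vartheta G=G\tg(1-\mu G)$ we obtain
\begin{equation}\label{fg}
\partial_\vartheta f=\mu\partial_\mu g.
\end{equation}
Lemma \ref{l32}(1) with $F=\tg$ shows that, for large $\mu$,
\begin{equation}\label{gdiff}
g(\vartheta,\mu)-g(0,\mu)=\frac{(-\lambda)^N}{(N-1)!}\Tr\{\partial_\lambda^{N-1}H_z\}.
\end{equation}
Together with Seeley's expansion for $g(0,\mu)$ \cite{Se}, this gives an expansion $g(\vartheta,\mu)\sim\sum_ng_n(\vartheta)\mu^{m-n}$ as $\mu\to\infty$, uniformly in $\varphi$. Moreover $g_m(\vartheta)-g_m(0)$ is the integral of a local density over $\partial M$.

Let $B$ be the beta function. For real $a\ne0$ and $m<\operatorname{Re}s<N$,
\begin{equation}\label{beta}
\int_0^\infty\frac{\mu^{N-s-1}\,d\mu}{(\mu+ia)^N}=B(s,N-s)\,|a|^{-s}\Big\{\cos\frac{\pi s}2-i\operatorname{sign}(a)\sin\frac{\pi s}2\Big\}.
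\end{equation}
Integrate Equation (\ref{fg}) from $\theta$ to $\theta+i\pi$ and then against $\mu^{-s-1}d\mu$. Using Equation (\ref{beta}) on the left and integrating by parts on the right, we get
$$
2B(s,N-s)\sin\Big(\frac{\pi s}2\Big)\eta(s,P,\BB_\theta)=s\int_0^\pi\!\!\int_0^\infty\mu^{-s-1}g(\theta+i\varphi,\mu)\,d\mu\,d\varphi.
$$
Both sides continue meromorphically. At $s=0$ this yields
\begin{equation}\label{mean}
\eta(0,P,\BB_\theta)=\frac1\pi\int_0^\pi g_m(\theta+i\varphi)\,d\varphi.
\end{equation}
Applying Equation (\ref{beta}) to $g(0,\mu)$ and taking the residue at $s=0$ gives
\begin{equation}\label{gzero}
g_m(0)=a_m(\tg,P,\BB_0)-i\sqrt\pi\,a_m^\eta(\tg,P,\BB_0).
\end{equation}
The interior density of the right side is $\Tr\{\tg e_m(x,P^2)\}$. Hence, for each $\theta$, the value $\eta(0,P,\BB_\theta)$ is the integral of this density plus a local boundary integral. Lagrange interpolation at $3m-4$ fixed values of $\tau$ completes the proof of Assertion (1).

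Let $P$ be of product type. The boundary terms are local, so they may be computed on the half-cylinder. There the leading order formulas in the proof of Lemma \ref{l31} are exact, with $\sigma$ replaced by $A_-$ and $\kappa$ by $(A_-^2+\mu^2)^{1/2}$. Explicitly,
$$
Q_1=\frac{\lambda+A_--\kappa}{2\kappa},\qquad X=\frac{(1+Q_1)^2-Q_1^2}{2\kappa}=\frac{\lambda+A_-}{2\kappa^2}.
$$
The right side of Equation (\ref{gdiff}) becomes $\Tr\Psi(A_-/\mu)$, where $\Psi$ is smooth on $\mathbb R$ and $\Psi(v)=O(|v|^{-N})$. By the Mellin transform, the constant term in its expansion is
$$
\Psi(0)\{\zeta(0,A_-^2)+\dim\ker A_-\}+\Res_{s=0}\eta(s,A_-)\int_0^\infty\frac{\Psi(v)-\Psi(-v)}{2v}\,dv.
$$
The first term vanishes because $\partial M$ is closed and of odd dimension. The second vanishes by \cite{APS}. Thus $g_m(\vartheta)=g_m(0)$.

At $\theta=0$ the boundary condition for $P^2=-\partial_m^2+A^2$ is Neumann where $\chi_0=1$ and Dirichlet where $\chi_0=-1$. The reflected part of the heat kernel is a scalar function times $\chi_0e^{-tA^2}$. This is odd, so $a_m(\tg,P,\BB_0)$ has no boundary term. Since $a_m$ and $a_m^\eta$ in Equation (\ref{gzero}) are real, Assertion (2) follows on taking real parts in Equation (\ref{mean}).
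\end{proof}

\begin{remark}\label{ball}
Kirchberg, Kirsten, Santangelo and Wipf \cite[Equations (35) and (37)]{KKSW} computed $\eta(0,P,\BB_\theta)$ for the Euclidean balls of dimensions $2$ and $4$. In terms of $\tau$ their answers are
$$
-\tfrac12\tau\qquad\text{and}\qquad\tfrac1{1536}(195\tau-19\tau^3-33\tau^5-15\tau^7).
$$
So the degree $3m-5$ is attained for $m=2$ and $m=4$.
\end{remark}

\begin{remark}
For $P$ of product type, Theorem \ref{t6} and the index theorem of \cite{APS} give the equality of real numbers
$$
\eta(0,P,\BB_\theta)=\operatorname{index}_{\rm APS}(P_+)+\tfrac12\{\eta(0,A_-)+\dim\ker A_-\}.
$$
The term $\frac12\eta(0,A_-)$ is known. See \cite{BSW} for $m=2$, and \cite{IV}, where the variations of the two sides are compared for $\theta=0$ and a constant of integration is left undetermined. Complex angles also appear in \cite{IV}. Our proof of Equation (\ref{mean}) adapts the idea, going back to Shubin and Wodzicki (see \cite{W}), of reading the spectral asymmetry from zeta functions with different spectral cuts.
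\end{remark}

\section{Conclusions}\label{s7}

For given $m$ and $n$, the coefficients $a_n$ and $a_n^\eta$ lie in a fixed finite-dimensional space of elementary functions of a constant angle $\theta$. They are therefore determined by their values at finitely many angles. If $P$ is odd and $F=1$, Theorems \ref{t2} and \ref{t5} describe such a space explicitly for every $n\le m$, and Theorem \ref{t6} does the same for the eta invariant. We have not evaluated the densities $b_j$, and we do not know whether the degree $3m-5$ is attained for $m\ge6$. Theorem \ref{t6} requires the same sign of $\chi_\theta$ on all components of $\partial M$, since otherwise zero modes can occur.

\begin{thebibliography}{99}

\bibitem{APS} M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry I, III, Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 43--69; {\bf 79} (1976), 71--99.

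\bibitem{BHM} J. Behrndt, M. Holzmann and A. Mas, Self-adjoint Dirac operators on domains in $\mathbb R^3$, Ann. Henri Poincar\'e {\bf 21} (2020), 2681--2735.

\bibitem{BGKS} C. G. Beneventano, P. Gilkey, K. Kirsten and E. M. Santangelo, Strong ellipticity and spectral properties of chiral bag boundary conditions, J. Phys. A {\bf 36} (2003), 11533; arXiv:hep-th/0306156.

\bibitem{BSW} C. G. Beneventano, E. M. Santangelo and A. Wipf, Spectral asymmetry for bag boundary conditions, J. Phys. A {\bf 35} (2002), 9343; arXiv:hep-th/0205199.

\bibitem{BG} T. Branson and P. Gilkey, Residues of the eta function for an operator of Dirac type with local boundary conditions, Differential Geom. Appl. {\bf 2} (1992), 249--267.

\bibitem{BL} J. Br\"uning and M. Lesch, On the $\eta$-invariant of certain nonlocal boundary value problems, Duke Math. J. {\bf 96} (1999), 425--468.

\bibitem{EGK} G. Esposito, P. Gilkey and K. Kirsten, Heat kernel coefficients for chiral bag boundary conditions, J. Phys. A {\bf 38} (2005), 2259; arXiv:math/0510156.

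\bibitem{EK} G. Esposito and K. Kirsten, Chiral bag boundary conditions on the ball, Phys. Rev. D {\bf 66} (2002), 085014; arXiv:hep-th/0207109.

\bibitem{G} P. Gilkey, {\it Asymptotic formulae in spectral geometry}, Chapman \& Hall/CRC, 2004.

\bibitem{GK} P. Gilkey and K. Kirsten, Stability theorems for chiral bag boundary conditions, Lett. Math. Phys. {\bf 73} (2005), 147--163; arXiv:math/0510152.

\bibitem{GS} P. Gilkey and L. Smith, The eta invariant for a class of elliptic boundary value problems, Comm. Pure Appl. Math. {\bf 36} (1983), 85--131.

\bibitem{Gr96} G. Grubb, {\it Functional calculus of pseudodifferential boundary problems}, 2nd ed., Birkh\"auser, 1996.

\bibitem{Gr99} G. Grubb, Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems, Ark. Mat. {\bf 37} (1999), 45--86.

\bibitem{IKV} A. V. Ivanov, M. A. Kurkov and D. V. Vassilevich, Heat kernel, spectral functions and anomalies in Weyl semimetals, J. Phys. A {\bf 55} (2022), 224004; arXiv:2111.11493.

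\bibitem{IV} A. V. Ivanov and D. V. Vassilevich, Anomaly inflow for local boundary conditions, JHEP {\bf 09} (2022), 250; arXiv:2208.00476.

\bibitem{KKSW} A. Kirchberg, K. Kirsten, E. M. Santangelo and A. Wipf, Spectral asymmetry on the ball and asymptotics of the asymmetry kernel, J. Phys. A {\bf 39} (2006), 9573; arXiv:hep-th/0605067.

\bibitem{LU} J. Lee and G. Uhlmann, Determining anisotropic real-analytic conductivities by boundary measurements, Comm. Pure Appl. Math. {\bf 42} (1989), 1097--1112.

\bibitem{Se} R. Seeley, The resolvent of an elliptic boundary problem, Amer. J. Math. {\bf 91} (1969), 889--920; Analytic extension of the trace associated with elliptic boundary problems, ibid., 963--983.

\bibitem{Sh} M. A. Shubin, {\it Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

\bibitem{WD} A. Wipf and S. D\"urr, Gauge theories in a bag, Nucl. Phys. B {\bf 443} (1995), 201--232.

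\bibitem{W} M. Wodzicki, Local invariants of spectral asymmetry, Invent. Math. {\bf 75} (1984), 143--177.

\end{thebibliography}
\end{document}
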